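\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\k{\Bbbk}
\def\gr{\operatorname{gr}^c}
\def\md{\operatorname{mod}}
\def\Hom{\operatorname{Hom}}
\def\GL{\operatorname{GL}}
\def\Fl{\operatorname{Fl}}
\def\im{\operatorname{im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Tame Hopf algebras by counting parameters]{Hopf algebras of tame corepresentation type by counting parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite-dimensional Hopf algebra with the dual Chevalley property over an algebraically closed field $\k$ of characteristic $0$. Yu and Liu proved that $\gr(H)$ has tame corepresentation type exactly when it is a biproduct $(\k\langle x,y\rangle/I)^*\times H_0$ with $I$ in one of four families. We give a short proof which needs no classification of local algebras or of their modules: both wildness and tameness come from dimension counts. The same method yields their result on the link quiver of $H$.
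\end{abstract}
\maketitle

\section{Introduction}

Drozd's theorem \cite{Dro79} divides the finite-dimensional algebras over an algebraically closed field into those of finite, tame and wild representation type. For pointed Hopf algebras and their duals, the finite and tame cases were worked out by Liu, Li and Huang \cite{LL07,Liu06,HL09,Liu13}. A wider class consists of the Hopf algebras with the \emph{dual Chevalley property}, meaning that the coradical $H_0$ is a Hopf subalgebra. Here Yu, Li and Liu \cite{YLL23} settled the finite case, and Yu and Liu \cite{YL24} treated the tame case. Related results for coquasi-Hopf algebras appear in \cite{Yu26}.

The purpose of this paper is to give simpler proofs of the two main theorems of \cite{YL24}. In both, $H$ is a finite-dimensional Hopf algebra with the dual Chevalley property over an algebraically closed field $\k$ of characteristic $0$.

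Let ${}^1\mathcal P$ be the set of arrows ending at $\k1$ in the link quiver of $H$. Write $C_\alpha$ for the simple subcoalgebra at which an arrow $\alpha$ starts, and put
$$\theta(H)=\sum_{\alpha\in{}^1\mathcal P}\sqrt{\dim C_\alpha}.$$
The first result, proved in Section \ref{sec:quiver}, is \cite[Theorem 1.1]{YL24} in condensed form.

\begin{theorem}\label{thm:quiver}
\begin{itemize}
\item[(1)] $H$ is of finite corepresentation type if and only if $\theta(H)\le1$.
\item[(2)] If $H$ is of tame corepresentation type, then $\theta(H)=2$.
\item[(3)] If $\theta(H)\ge3$, then $H$ is of wild corepresentation type.
\end{itemize}
\end{theorem}

To recover the original wording, note that $\theta(H)=1$ means one arrow, starting at some $\k g$ with $g$ group-like. Likewise $\theta(H)=2$ means either two arrows with $\dim C_\alpha=1$ or one arrow with $\dim C_\alpha=4$. The value $0$ is the cosemisimple case, which is tacitly excluded there.

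The second result is the structure theorem \cite[Theorem 1.2]{YL24} for the coradically graded Hopf algebra $\gr(H)$. It is proved in Section \ref{sec:tame}.

\begin{theorem}\label{thm:main}
The Hopf algebra $\gr(H)$ is of tame corepresentation type if and only if
$$\gr(H)\cong(\k\langle x,y\rangle/I)^*\times H_0,$$
where $I$ is one of the ideals
\begin{itemize}
\item[(1)] $(x^2-y^2,\ yx-ax^2,\ xy)$, with $0\ne a\in\k$;
\item[(2)] $(x^2,\ y^2,\ (xy)^m-a(yx)^m)$, with $0\ne a\in\k$ and $m\ge1$;
\item[(3)] $(x^n-y^n,\ xy,\ yx)$, with $n\ge2$;
\item[(4)] $(x^2,\ y^2,\ (xy)^mx-(yx)^my)$, with $m\ge1$.
\end{itemize}
\end{theorem}

In \cite{YL24}, Theorem \ref{thm:quiver} is obtained by a case analysis of separated quivers, using primitive matrices and fusion rules. Theorem \ref{thm:main} is reduced, by a biproduct decomposition, to the classification of tame local graded Frobenius algebras in \cite[Theorem 3.1]{Liu06} and \cite[Lemma 4.2]{Liu13}. That classification carries the difficulty, and it draws in turn on the theory of tame and wild local algebras \cite{Rin75a}.

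We keep the biproduct decomposition and replace the classification by three short arguments.
\begin{itemize}
\item[(i)] Counting matrix entries gives all the wild algebras that we need (Proposition \ref{prop:wild}).
\item[(ii)] Comparing pairs of matrices with pairs of flags gives all the tame ones (Proposition \ref{prop:tame}).
\item[(iii)] The four families come from one observation. In the Frobenius algebras concerned, if the top degree is at least $3$, then a zero product $uv=0$ of generators forces another one, $vw=0$ (Proposition \ref{prop:list}).
\end{itemize}
Beyond textbook facts, we quote only Drozd's theorem, Radford's biproduct theorem and the Larson--Radford theorem.

Several of the ingredients have earlier sources. Detecting tameness by the number of parameters is the method of de la Pe\~na \cite{dlP91} and Geiss \cite{Gei95}. The algebras in (i) are known to be wild \cite{Dro72,Rin75a}, and our count is the familiar evaluation of a Tits form on part of a covering. The algebras in (ii) are known to be tame through the classification of their modules \cite{GP68,Bon75,Rin75b}. We use instead the dimension of a Springer fibre \cite{Spa76,Ste76}; we have not seen it applied to this purpose before. The known lemmas that we use are proved below.

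The paper is arranged as follows. Section \ref{sec:prelim} collects facts on numbers of parameters, smash products and biproducts. Section \ref{sec:quiver} contains the wildness criteria and the proof of Theorem \ref{thm:quiver}. Section \ref{sec:tame} contains the tameness criterion and the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The field $\k$ is always algebraically closed of characteristic $0$. Modules are finite-dimensional, and varieties may be reducible. Our reference for Hopf algebras is \cite{Mon93}, and we omit the summation sign in Sweedler's notation.

\subsection{Numbers of parameters}

Let a linear algebraic group $G$ act on a variety $X$, and let $X_{(r)}$ be the union of the orbits of dimension $r$. The \emph{number of parameters} is
$$\mu(X)=\max_r\,(\dim X_{(r)}-r).$$
Clearly $\mu(X)\ge\dim X-\dim G$.

\begin{lemma}\label{lem:compare}
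Let $f\colon X\to Y$ be a morphism of varieties, where $G$ acts on $X$ and $G'$ acts on $Y$. If the inverse image of each $G'$-orbit lies in finitely many $G$-orbits, then $\mu(X)\le\mu(Y)$.
\end{lemma}
\begin{proof}
Given $r$, choose $r'$ such that $U=X_{(r)}\cap f^{-1}(Y_{(r')})$ has the same dimension as $X_{(r)}$. Consider the constructible set $\{(u,y)\in U\times Y_{(r')}\mid y\in G'f(u)\}$. Its fibres over $U$ have dimension $r'$, and its fibres over $Y_{(r')}$ have dimension at most $r$. Hence $\dim X_{(r)}+r'\le\dim Y_{(r')}+r$.
\end{proof}

For a finitely generated algebra $\Lambda$, let $\md_\Lambda(d)$ be the variety of $\Lambda$-module structures on $\k^d$, with the conjugation action of $\GL_d$. Write $\mu_\Lambda(d)$ for its number of parameters. By Lemma \ref{lem:compare}, this number does not increase when $\Lambda$ is replaced by a quotient.

Now let $\Lambda$ be finite-dimensional. It is \emph{tame} if it is not of finite type and, in each dimension, almost all indecomposable modules lie in finitely many families $M\otimes_{\k[T]}\k[T]/(T-\lambda)$, $\lambda\in\k$. Here $M$ is a bimodule, free of finite rank over $\k[T]$. It is \emph{wild} if some $\Lambda$-$\k\langle x,y\rangle$-bimodule, free of finite rank over $\k\langle x,y\rangle$, induces a functor preserving indecomposability and non-isomorphism. Drozd's theorem \cite{Dro79,CB88} states that $\Lambda$ is of exactly one of the types finite, tame and wild. The corepresentation type of a finite-dimensional coalgebra is the type of its dual algebra.

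\begin{lemma}[cf.\ \cite{dlP91,Gei95}]\label{lem:growth}
If $\Lambda$ is not wild, then $\mu_\Lambda(d)\le d$ for all $d$. If $\Lambda$ is wild, then there is $c$ with $\mu_\Lambda(cn)\ge n^2$ for all $n$.
\end{lemma}
\begin{proof}
Suppose that $\Lambda$ is not wild, and put $X=\md_\Lambda(d)$. A module in $X$ has at most $d$ indecomposable summands. So Drozd's theorem gives a variety $P$ of dimension at most $d$ and a morphism $f\colon P\to X$ meeting every orbit. The surjection $\GL_d\times f^{-1}(X_{(r)})\to X_{(r)}$, $(g,p)\mapsto gf(p)$, has fibres of dimension at least $d^2-r$. Thus $\dim X_{(r)}\le d+r$.

If $\Lambda$ is wild, a bimodule of rank $c$ gives a morphism $\md_{\k\langle x,y\rangle}(n)\to\md_\Lambda(cn)$ which separates orbits. By Lemma \ref{lem:compare}, $\mu_\Lambda(cn)\ge2n^2-n^2$.
\end{proof}

In particular, $\Lambda$ is wild if and only if $\mu_\Lambda$ has no linear upper bound.

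\subsection{Smash products}

Let $L$ be a finite-dimensional semisimple Hopf algebra, and let $t\in L$ be its two-sided integral with $\varepsilon(t)=1$. By the Larson--Radford theorem \cite{LR88}, $L$ is also cosemisimple. So there is $\phi\in L^*$ with $\phi(1)=1$ and $h_1\phi(h_2)=\phi(h)1$ for all $h\in L$.

The following lemma is essentially \cite[Theorem 4.5]{Liu06}. The first splitting in its proof is the Maschke argument of \cite{CF86}.

\begin{lemma}\label{lem:smash}
Let $A$ be a finite-dimensional $L$-module algebra and $D=A\#L$. Then $\mu_D(d)\le\mu_A(d)$ for all $d$, and $A$ and $D$ have the same representation type.
\end{lemma}
\begin{proof}
Put $e=S(t_1)\otimes t_2\in D\otimes_AD$. For $a\in A$ and $h\in L$ we have
\begin{align*}
ea&=S(t_1)(t_2\cdot a)\otimes t_3=(S(t_2)t_3\cdot a)S(t_1)\otimes t_4=ae,\\
he&=h_1S(t_1h_2)\otimes t_2h_3=eh.
\end{align*}
Since $S(t_1)t_2=1$, every $D$-module $M$ is a direct summand of $D\otimes_AM$. On the other hand, $ah\mapsto a\phi(h)$ is an $A$-bimodule retraction $D\to A$. So every $A$-module $N$ is a direct summand of the $A$-module $D\otimes_AN$.

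By the Krull--Schmidt theorem, $A$ is of finite type if and only if $D$ is, and both restriction and induction are finite-to-one on isomorphism classes. As a right $A$-module, $D$ is free on a basis of $L$, so both functors give morphisms of module varieties. Lemma \ref{lem:compare} yields
$$\mu_D(d)\le\mu_A(d)\le\mu_D(d\dim L).$$
By Lemma \ref{lem:growth}, $A$ is wild if and only if $D$ is.
\end{proof}

\subsection{Biproducts}\label{sub:biproduct}

Let $H$ be as in the introduction, let $J$ be the radical of $H^*$, and put $L=H_0^*=H^*/J$. Radford's theorem \cite[Theorem 3]{Rad85} gives $\gr(H)\cong R\times H_0$, where $R$ is a connected graded Hopf algebra in ${}^{H_0}_{H_0}\mathcal{YD}$. As a coalgebra, a biproduct is a smash coproduct, and its dual is a smash product. Therefore
$$D:=\gr(H)^*=\bigoplus_{i\ge0}J^i/J^{i+1}\cong A\#L,\qquad A:=R^*=\bigoplus_{i=0}^sA_i,$$
with $A_0=\k$, $A_s\ne0$ and $D_i=A_iL=LA_i$. Put $V=A_1$.

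\begin{lemma}[cf.\ {\cite[Proposition 5.3]{Liu06}}]\label{lem:frob}
The algebra $A$ is generated by $V$, and $\dim A_s=1$. If $0\ne v\in V$, then $vA_{s-1}\ne0$ and $A_{s-1}v\ne0$.
\end{lemma}
\begin{proof}
We have $A_iL=D_1^i=(VL)^i=V^iL$, so $A_i=V^i$. If $a\in A$ and $aV=0$, then $at$ is a right integral of the Hopf algebra $D$, because $atD_i\subseteq aA_iL=0$ for $i>0$. Integrals are unique up to a scalar, so $\{a\mid aV=0\}$ has dimension at most one. It contains $A_s$, and hence equals $A_s$. Thus a nonzero $v\in V$ can be multiplied on the right by elements of $V$, remaining nonzero, until it reaches degree $s$. The other side is the same, using the left integral $ta$.
\end{proof}

\section{Corepresentation type and the link quiver}\label{sec:quiver}

We begin with a lower bound for the number of parameters.

\begin{lemma}\label{lem:tits}
Let $A$ be a finite-dimensional $\mathbb Z^r$-graded algebra, and let $E$ be a $\mathbb Z^r$-graded vector space of dimension $d$. If $X$ is the variety of graded $A$-module structures on $E$, then
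$$\mu_A(d)\ge\dim X-\sum_g(\dim E_g)^2.$$
\end{lemma}
\begin{proof}
Choose $N$ so large that the degrees occurring in $E$ remain distinct in $\Gamma=(\mathbb Z/N)^r$. A $\Gamma$-graded $A$-module is the same as a module over $A'=A\#(\k\Gamma)^*$. Two points of $X$ give isomorphic $A'$-modules exactly when they are conjugate under $\prod_g\GL(E_g)$. Lemmas \ref{lem:compare} and \ref{lem:smash} give $\mu(X)\le\mu_{A'}(d)\le\mu_A(d)$.
\end{proof}

\begin{proposition}\label{prop:wild}
Let $A$ be a finite-dimensional connected graded algebra generated by $V=A_1$, and let $W$ be the kernel of the multiplication $V\otimes V\to A_2$. If $\dim V\ge2$, then $A$ is not of finite type. Moreover, $A$ is wild in each of the following cases:
\begin{itemize}
\item[(a)] $\dim V\ge3$;
\item[(b)] $\dim V=2$ and $\dim W\le1$;
\item[(c)] $V$ has a basis $x,y$ such that $W$ is spanned by $y\otimes y$ and a tensor $\beta x\otimes y+\gamma y\otimes x$.
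\end{itemize}
\end{proposition}
\begin{proof}
For $0\ne f\in V^*$, let $v\in V$ act on $\k^2$ by $\left(\begin{smallmatrix}0&0\\f(v)&0\end{smallmatrix}\right)$. These modules are indecomposable, and two of them are isomorphic only if the forms $f$ are proportional. This proves the first claim.

For the second, we may replace $A$ by $A/A_{\ge3}$. Its defining relations are $W$ and all products of length three. We apply Lemma \ref{lem:tits} in each case, and conclude by Lemma \ref{lem:growth}.

(a) Take spaces of dimensions $n,n$ in degrees $0,1$. No relation imposes a condition, so $\mu_A(2n)\ge3n^2-2n^2=n^2$.

(b) Take spaces of dimensions $n,2n,n$ in degrees $0,1,2$. There are $8n^2$ matrix entries and at most $n^2$ equations, so $\mu_A(4n)\ge8n^2-n^2-6n^2=n^2$.

(c) Grade $A$ by $\deg x=(1,0)$ and $\deg y=(0,1)$. Take the $\mathbb Z^2$-graded space with the following dimensions, where $x$ acts to the right and $y$ acts upwards:
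$$
\xymatrix@R=1.2pc@C=1.6pc{
n\ar[r]&2n\\
&3n\ar[r]\ar[u]&4n\ar[r]&3n\\
&&3n\ar[r]\ar[u]&4n\ar[r]\ar[u]&3n\\
&&&&2n\ar[r]\ar[u]&n
}
$$
There is no path of length three, and no vertical path of length two. So the only condition is the relation $\beta xy+\gamma yx=0$ on the central square, which amounts to at most $9n^2$ homogeneous equations. The horizontal maps have $(2+4\cdot12+2)n^2=52n^2$ entries, and the vertical maps have $(6+12+12+6)n^2=36n^2$. The squares of the dimensions add up to $2(1+4+9+16+9)n^2=78n^2$. Hence
\[\mu_A(26n)\ge(52+36-9-78)n^2=n^2.\qedhere\]
\end{proof}

The vertices of the \emph{link quiver} of $H$ are its simple subcoalgebras. If $\dim C=r^2$, the number of arrows from $C$ to $\k1$ is $\frac1r\dim\big((\k1\wedge C)/(\k1+C)\big)$; see \cite[Definition 4.1]{CHZ06}. Consequently
$$\theta(H)=\sum_C\dim\big((\k1\wedge C)/(\k1+C)\big).$$

\begin{proof}[Proof of Theorem \ref{thm:quiver}]
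We use the notation of Subsection \ref{sub:biproduct}. By Wedderburn's principal theorem, there are algebra isomorphisms
\begin{equation}\label{eq:radsq}
H^*/J^2\cong L\oplus D_1\cong(A/A_{\ge2})\#L.
\end{equation}
We first check that $\theta(H)=\dim V$. Let $e_C\in L$ be the central primitive idempotent belonging to $C$, so that $e_{\k1}=t$. The annihilator $\mathfrak m_C\subseteq H^*$ of $C$ has image $(1-e_C)L\oplus D_1$ in \eqref{eq:radsq}. Hence the dual of $(\k1\wedge C)/(\k1+C)$ is
$$(\mathfrak m_{\k1}\cap\mathfrak m_C)/\mathfrak m_{\k1}\mathfrak m_C\cong tD_1e_C.$$
Summing over $C$ gives $\theta(H)=\dim tD_1=\dim V$, since $D_1\cong L\otimes V$ as a left $L$-module and $tL=\k t$.

By Proposition \ref{prop:wild} and Lemma \ref{lem:smash}, the algebra \eqref{eq:radsq} is not of finite type when $\dim V\ge2$, and is wild when $\dim V\ge3$. The same then holds for $H^*$.

It remains to show that $H^*$ is of finite type when $\dim V\le1$. If $V=0$, then $H^*$ is semisimple. If $V=\k v$, then $J/J^2=Lv=vL$ is free on $v$ from both sides, so $hv=v\sigma(h)$ for an automorphism $\sigma$ of $L$. Tensoring with $J/J^2$ on either side therefore takes simple modules to simple modules. So each radical layer of an indecomposable projective left or right $H^*$-module is simple or zero. Thus $H^*$ is a Nakayama algebra, and such algebras are of finite type \cite[Section VI.2]{ARS95}.
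\end{proof}

\section{Tame coradically graded Hopf algebras}\label{sec:tame}

\subsection{Two tame algebras}

For $\k[T]$-modules $M$ and $N$, write $[M,N]=\dim\Hom_{\k[T]}(M,N)$. Let $\Fl(M)$ be the variety of complete flags of submodules of $M$. Part (2) below is the easy half of the dimension formula of \cite{Spa76,Ste76}.

\begin{lemma}\label{lem:flags}
\begin{itemize}
\item[(1)] $2[M,N]\le[M,M]+[N,N]$.
\item[(2)] $2\dim\Fl(M)\ge[M,M]-\dim M$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $m_{\lambda,j}$ and $n_{\lambda,j}$ count the Jordan blocks of $M$ and $N$ with eigenvalue $\lambda$ and size at least $j$. The homomorphisms between blocks of sizes $a,b$ with the same eigenvalue form a space of dimension $\min(a,b)$. Hence $[M,N]=\sum_{\lambda,j}m_{\lambda,j}n_{\lambda,j}$, which gives (1).

For (2), we use induction on $\dim M$. Choose an eigenvalue $\lambda$, with generalized eigenspace $M_\lambda$ and largest block size $j$, and put $m=m_{\lambda,j}$. The lines $\ell\subseteq(T-\lambda)^{j-1}M_\lambda$ form a $\mathbb P^{m-1}$, and each is the socle of a direct summand which is a block of size $j$. Passing to $M/\ell$ lowers $m_{\lambda,j}$ by one and leaves the other counts unchanged. So it lowers $[M,M]-\dim M$ by $m^2-(m-1)^2-1=2(m-1)$. Since the flags beginning with $\ell$ form $\Fl(M/\ell)$, the claim follows.
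\end{proof}

\begin{proposition}\label{prop:tame}
Let $\Lambda$ be $\k\langle x,y\rangle/(x^2,y^2)$ or $\k\langle x,y\rangle/(xy,yx)$. Then $\mu_\Lambda(d)\le d$ for all $d$. Hence no finite-dimensional quotient of $\Lambda$ is wild.
\end{proposition}
\begin{proof}
Put $E=\k^d$, and consider the varieties
\begin{align*}
\mathcal Z&=\{(x,y,z)\mid (x,y)\in\md_\Lambda(d),\ z\in\operatorname{End}E,\ zx=xz,\ zy=yz\},\\
\mathcal F&=\{(F,F',z)\mid z\in\operatorname{End}E,\ F,F'\text{ complete $z$-stable flags in }E\}.
\end{align*}
In both cases, if the first two entries have a $\GL_d$-orbit of dimension $r$, then the possible $z$ form an algebra of dimension $d^2-r$, whose unit group is the stabilizer. There are only finitely many orbits on pairs of flags, by the Bruhat decomposition. Therefore
$$\dim\mathcal Z=d^2+\mu_\Lambda(d),\qquad\dim\mathcal F=d^2.$$

Fix $p$ and $q$. Let $\mathcal T$ be the variety of triples $(P,Q,z)$, where $P,Q\subseteq E$ are $z$-stable subspaces of dimensions $p,q$. Letting $T$ act as $z$, split $\mathcal T$ into finitely many constructible pieces $\mathcal T_\sigma$ according to the value of
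$$\sigma=[P,P]+[E/P,E/P]+[Q,Q]+[E/Q,E/Q].$$
The map $\mathcal F\to\mathcal T$, $(F,F',z)\mapsto(F_p,F'_q,z)$, has fibres
$$\Fl(P)\times\Fl(E/P)\times\Fl(Q)\times\Fl(E/Q).$$
Over $\mathcal T_\sigma$ these have dimension at least $\sigma/2-d$, by Lemma \ref{lem:flags}(2). So
\begin{equation}\label{eq:strata}
\dim\mathcal T_\sigma+\sigma/2\le d^2+d.
\end{equation}

The part of $\mathcal Z$ on which $x,y$ have ranks $p,q$ also maps to $\mathcal T$, by $(x,y,z)\mapsto(\im x,\im y,z)$. In a fibre, the pair $(x,y)$ lies in
\begin{align*}
&\Hom_{\k[T]}(E/P,P)\times\Hom_{\k[T]}(E/Q,Q)&&\text{if }x^2=y^2=0,\\
&\Hom_{\k[T]}(E/Q,P)\times\Hom_{\k[T]}(E/P,Q)&&\text{if }xy=yx=0.
\end{align*}
Both spaces have dimension at most $\sigma/2$, by Lemma \ref{lem:flags}(1). Now \eqref{eq:strata}, applied for all $p,q,\sigma$, gives $\dim\mathcal Z\le d^2+d$. Thus $\mu_\Lambda(d)\le d$, and the last claim follows from Lemma \ref{lem:growth}.
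\end{proof}

\subsection{The structure theorem}

We return to the algebra $A$ of Subsection \ref{sub:biproduct}, and again let $W$ be the kernel of $V\otimes V\to A_2$.

\begin{proposition}\label{prop:list}
If $\dim V=2$ and $A$ is not wild, then $A\cong\k\langle x,y\rangle/I$ for one of the ideals $I$ of Theorem \ref{thm:main}.
\end{proposition}
\begin{proof}
We use Lemma \ref{lem:frob} throughout. It shows that $s\ge2$, and that $vV\ne0\ne Vv$ for every nonzero $v\in V$.

\emph{Step 1: the case $s=2$.} Here $\dim A=4$. If $v^2=0$ for all $v\in V$, then $A$ is the exterior algebra, which is (2) with $m=1$ and $a=-1$. Otherwise choose $x\in V$ with $x^2\ne0$, and then $0\ne y\in V$ with $xy=0$. These form a basis of $V$, and $y^2\ne0$ because $Vy\ne0$. After rescaling $y$, we have
$$x^2=y^2,\qquad yx=ax^2,\qquad xy=0$$
for some $a\in\k$. These relations imply $x^3=xy^2=0$ and $x^2y=0$. So they define an algebra spanned by $1,x,y,x^2$, which must be $A$. This is (1) if $a\ne0$, and (3) with $n=2$ if $a=0$.

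\emph{Step 2: if $s\ge3$, then $V$ has a basis with $xy=yx=0$ or with $x^2=y^2=0$.} By Proposition \ref{prop:wild}(b), $\dim W\ge2$, that is, $\dim A_2\le2$. Viewing tensors as $2\times2$ matrices, the determinant has a nontrivial zero on $W$. So $uv=0$ for some nonzero $u,v\in V$. For any such pair we have $vV\ne A_2$, since otherwise $uA_2=0$ and hence $uA_{s-1}=0$. As $vV\ne0$, we get $\dim vV=1$ and $\dim A_2=\dim W=2$. In particular, for nonzero $u,v\in V$,
\begin{equation}\label{eq:next}
uv=0\quad\Longrightarrow\quad vw=0\ \text{ for some }0\ne w\in V.
\end{equation}

Suppose first that $uv=0$ with $u,v$ independent. Applying \eqref{eq:next} twice gives nonzero $w,z\in V$ with $vw=wz=0$. The vectors $v,w$ are independent, since otherwise $Vv=0$. So $u\otimes v$ and $v\otimes w$ form a basis of $W$, and a combination of them with two nonzero coefficients has rank two. Thus $w\otimes z$ is a multiple of one of them, which forces $w\in\k u$. Hence $uv=vu=0$.

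Suppose now that the factors of every zero product are proportional. Then $V$ has a basis $x,y$ with $y^2=0$, and $W$ is spanned by $y\otimes y$ and some $\alpha x\otimes x+\beta x\otimes y+\gamma y\otimes x$. By Proposition \ref{prop:wild}(c), $\alpha\ne0$. Since
$$(\alpha x+\gamma y)(\alpha x+\beta y)=\alpha(\alpha x^2+\beta xy+\gamma yx)+\beta\gamma y^2=0,$$
the two factors are proportional. Replacing $x$ by $\alpha x+\beta y$, we obtain $x^2=y^2=0$.

\emph{Step 3: the last relation, for $s\ge3$.} Call a word in $x,y$ \emph{reduced} if it contains neither of the two zero products of Step 2. In each length $i\ge1$ there are two reduced words: $p_i$, beginning with $x$, and $q_i$, beginning with $y$. The elements $p_s$ and $q_s$ span $xA_{s-1}$ and $yA_{s-1}$, so both are nonzero. Hence $p_s=aq_s$ with $a\ne0$.

For $0<i<s$, each of $p_i,q_i$ can be extended on the left to a reduced word of length $s$, and the prefix used annihilates the other one. So $p_i,q_i$ are independent, and $\dim A=2s$. Now consider the algebra defined by the two zero products and $p_s=aq_s$. Multiplying the last relation on the left by $x$ and by $y$ shows that $p_{s+1}=q_{s+1}=0$ in it. So it has dimension at most $2s$, and it equals $A$.

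If $xy=yx=0$, the relation is $x^s=ay^s$, and rescaling $y$ gives (3). If $x^2=y^2=0$ and $s=2m$, we have (2). If $x^2=y^2=0$ and $s=2m+1$, the relation is $(xy)^mx=a(yx)^my$, and taking $ay$ in place of $y$ gives (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Only if.} Suppose that $\gr(H)^*\cong A\#L$ is tame. Then $A$ is tame by Lemma \ref{lem:smash}. Proposition \ref{prop:wild}(a) gives $\dim V\le2$. If $\dim V\le1$, then $A\cong\k[T]/(T^{s+1})$ is of finite type. So $\dim V=2$, and Proposition \ref{prop:list} gives $A\cong\k\langle x,y\rangle/I$. Transporting the Yetter--Drinfeld Hopf algebra structure of $R=A^*$ along this isomorphism, we obtain
$$\gr(H)\cong R\times H_0\cong(\k\langle x,y\rangle/I)^*\times H_0.$$

\emph{If.} Put $B=\k\langle x,y\rangle/I$. By hypothesis $B$ is finite-dimensional and $\gr(H)^*\cong B\#L$. By Lemma \ref{lem:smash}, it suffices to show that $B$ is tame. It is not of finite type, by Proposition \ref{prop:wild}. In cases (2), (3) and (4) it is not wild, by Proposition \ref{prop:tame}.

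In case (1), $B$ has basis $1,x,y,x^2$, and the coefficient of $x^2$ in a product is a nondegenerate bilinear form on $B$. So $B$ is self-injective, with socle $\k x^2$. An indecomposable module not annihilated by $x^2$ therefore contains a copy of $B$, and so is isomorphic to $B$. All other indecomposables are modules over $B/(x^2)=\k\langle x,y\rangle/(x,y)^2$, which is tame by Propositions \ref{prop:wild} and \ref{prop:tame}. Hence $B$ is tame.
\end{proof}

\end{document}
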